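\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{A Short Computation of Suzuki's Integral on Metaplectic Covers of $GL_r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ginzburg's theorem, conjectured by Suzuki, that an unramified Rankin--Selberg integral on metaplectic covers of $GL_r\times GL_{nm}$ equals a tensor product $L$ function. The proof compares two bounds for the degree of one series. The upper bound comes from the Gindikin--Karpelevich formula, and the lower bound from a Gauss sum on $GL_2$. No auxiliary group, uniqueness theorem or formula for Whittaker functions is needed.
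\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Fix a positive integer $n$ and a nonarchimedean local field $F$ which has $n$ distinct $n$th roots of unity and satisfies $|n|_F=1$. Write $GL_r^{(n)}$ for the $n$-fold cover of $GL_r(F)$ constructed in \cite{K-P}. Given unramified representations $\pi^{(n)}$ of $GL_r^{(n)}$ and $\tau^{(n)}$ of $GL_m^{(n)}$, one would like to obtain their tensor product $L$ function from an integral of Whittaker functions.

For $n=1$ this is achieved by the integrals of \cite{J-PS-S}. For $n>1$ an unramified vector usually has several independent Whittaker functions, and their values are complicated. Bump and Hoffstein \cite{B-H} proposed to integrate against the Theta representation of $GL_n^{(n)}$, which corresponds to $m=1$. Bump and Friedberg \cite{B-F} reduced that case to an identity for a generating function, and Ginzburg proved the identity in \cite{G1}. Suzuki \cite{S} formulated the problem for every $m$ and settled some cases with $r\le 2$. The general case is the main theorem of \cite{G2}. For related work on other covers of $GL_r$, see \cite{Ga}, \cite{K1} and \cite{K2}.

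To state the result, put $N=nm$, and let $P_{n,m}$ be the standard parabolic subgroup of $GL_N$ with $n$ blocks of size $m$. Suzuki's representation is the unramified constituent of
\begin{equation}\label{ind}
Ind_{P_{n,m}^{(n)}}^{GL_{N}^{(n)}}(\tau^{(n)}\otimes\cdots\otimes\tau^{(n)})\delta_{P_{n,m}}^{\frac{N-1}{2N}},
\end{equation}
where the induction is not normalized. Let $W$ be a Whittaker function of its unramified vector, and let $W_{\pi^{(n)}}$ be \emph{any} Whittaker function of the unramified vector of $\pi^{(n)}$. Both are taken to be one at the identity. With $V_r$ the upper unipotent subgroup and $|g|=|\det g|$, set
\begin{equation}\label{int}
I=\int\limits_{V_r\backslash GL_r}W_{\pi^{(n)}}(g)\,\overline{W}\begin{pmatrix} g&\\ &I_{N-r}\end{pmatrix}|g|^{s-\frac{N-r}{2}}dg.
\end{equation}

\begin{theorem}[{\cite[Theorem 1]{G2}}]\label{main}
If $r<nm$ and $\mathrm{Re}(s)$ is large, then
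$$I=L(\pi^{(n)}\times\tau^{(n)},ns-(n-1)/2).$$
\end{theorem}

The $L$ function is defined in \eqref{L}. The parameters of the two representations need not be in general position.

The proof in \cite{G2} passes to a Speh type representation of the larger group $GL_{nmr}^{(n)}$. It uses a uniqueness theorem for its model, based on \cite{C1}, and the two root exchange computations of \cite{G1}. It also takes the case $r=1$ from \cite{K1} and \cite{C2}. We use none of these results. Our inputs are the Satake isomorphism and the Gindikin--Karpelevich formula, both recalled in Section \ref{not}.

The argument runs as follows. Integration over the lower unipotent subgroup turns a spherical Whittaker function into a series in $x_1,\ldots,x_N$, and turns Hecke operators into multiplication by polynomials. We truncate $W$ and apply the Hecke operator given by the denominator of the $L$ function. In Section \ref{upper} we show that the resulting series has degree less than $N$ in $x_N$. Section \ref{lower} shows that a nonzero value at a point with $|g|<1$ would force degree at least $N$. Only the value at the identity survives, and in Section \ref{comp} we deduce the Theorem from this.

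Several ideas are borrowed. Using the Hecke algebra to get around the lack of uniqueness goes back to \cite{PS-R} and \cite{B-F}, and Proposition \ref{key} is an inverted form of the generating function identities of \cite{B-F}, \cite{G1} and \cite{G2}. Testing Iwahori fixed vectors with intertwining operators is Casselman's method \cite{Ca}, used for covers in \cite{C-O}. The rank one integral of Section \ref{lower} is of the kind computed in \cite{K-P}, and the monomial it produces is an extreme term in the formulas of \cite{M2}. Finally, the description of Whittaker functions by the Fock space of \cite{K-M-S}, see \cite{B-B-B-G} and also \cite{Bu}, suggested the degree count, although it plays no part in the proof.

\section{Notations}\label{not}
Let $\OO$ be the ring of integers of $F$, let $p$ be a uniformizer, and put $q=|p|^{-1}$. Whittaker functions are taken with respect to $\psi(v)=\psi(\sum v_{i,i+1})$, where the character $\psi$ of $F$ is trivial on $\OO$ but not on $p^{-1}\OO$. We write $T_r$ for the diagonal torus, $V_r^-$ for the lower unipotent subgroup, $K_r=GL_r(\OO)$, and $\delta(t)=\prod_{i<j}|t_i/t_j|$. Haar measures give volume one to the integral points. A weight $\lambda\in\mathbb{Z}^r$ is dominant if $\lambda_1\ge\cdots\ge\lambda_r$, and its degree is $\deg\lambda=\sum\lambda_i$.

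\subsection{The covering groups}
The group $GL_r^{(n)}$ is a central extension of $GL_r$ by the group $\Omega$ of $n$th roots of unity, which we embed in $\mathbb{C}^*$. On $T_r$ its cocycle is $(\det t,\det t')^c\prod_{i<j}(t_i,t'_j)$, where $(\ ,\ )$ is the Hilbert symbol and $c$ is any fixed integer. For $r\le N$ we regard $GL_r^{(n)}$ as the inverse image of $\diag(GL_r,I_{N-r})$ in $GL_N^{(n)}$. We fix a splitting of $K_N$, hence of each $K_r$ and of the permutation matrices. Unipotent subgroups split uniquely, so their splittings are compatible with conjugation and with that of $K_r$.

Let $p^\lambda$ be the standard lift of $\diag(p^{\lambda_1},\ldots,p^{\lambda_r})$, and put $a_i=p^{ne_i}$. Since the Hilbert symbol is trivial on $n$th powers, the $a_i$ are central in the cover of $T_r$ and $a_ip^\lambda=p^{\lambda+ne_i}$. Permutation matrices permute the $a_i$, and $a_1$ commutes with the cover of $GL_1\times GL_{r-1}$.

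\subsection{The representations}
Both $\pi^{(n)}$ and $\tau^{(n)}$ are genuine unramified principal series. Let $\chi_i^n(p)$ and $\mu_j^n(p)$ be the scalars by which $a_i$ and $a_j$ act in their normalized inducing data. Then
\begin{equation}\label{L}
L(\pi^{(n)}\times\tau^{(n)},s)=\prod_{i=1}^r\prod_{j=1}^m\bigl(1-\chi_i^n(p)\overline{\mu_j^n(p)}\,q^{-s}\bigr)^{-1}.
\end{equation}
The bar is there because \eqref{int} contains $\overline{W}$, and it is needed already for $n=1$. It is suppressed in \cite{G2}, which amounts to labelling $\tau^{(n)}$ by the parameters of its complex conjugate.

The cocycle formula shows that $p^\lambda$ commutes with $T_N\cap K_N$ exactly when $\lambda_j\equiv(1+2c)\deg\lambda \pmod n$ for all $j$. As $n$ divides $N$, this means $\lambda\in n\mathbb{Z}^N$. So the centralizer of $T_N\cap K_N$ in the cover of $T_N$ is the abelian group
$$A=\Omega\times\langle a_1,\ldots,a_N\rangle\times (T_N\cap K_N).$$
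For $z\in(\mathbb{C}^*)^N$, the principal series $\Pi(z)$ consists of the smooth genuine functions $f$ on $GL_N^{(n)}$ which are left invariant under $V_N$ and $T_N\cap K_N$ and satisfy $f(a_ig)=\delta^{1/2}(a_i)z_if(g)$. Let $f_z$ be its unramified vector, with $f_z(1)=1$. By induction in stages, the unramified constituent of \eqref{ind} is that of $\Pi(z)$ for
\begin{equation}\label{z}
z=(y_1,\ldots,y_m,\ q^{-1}y_1,\ldots,q^{-1}y_m,\ \ldots,\ q^{1-n}y_1,\ldots,q^{1-n}y_m),
\end{equation}
where $y_j=q^{(n-1)/2}\mu_j^n(p)$. This constituent is a quotient of the subrepresentation generated by $f_z$. Hence $W(g)=\ell(g\cdot f_z)$ for a Whittaker functional $\ell$ on that subrepresentation.

For a permutation $w$, let $M_wf(g)=\int f(w^{-1}vg)dv$, the integral being over $V_N\cap wV_N^-w^{-1}$. By \cite[Section I.2 and Proposition I.2.4]{K-P}, this continues to an intertwining operator $\Pi(z)\to\Pi(wz)$ whenever the $z_i$ are distinct. Here $(wz)_{w(i)}=z_i$, and the Gindikin--Karpelevich formula reads
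\begin{equation}\label{GK}
M_wf_z=c_w(z)f_{wz},\qquad c_w(z)=\prod_{i<j,\ w(i)>w(j)}\frac{1-q^{-1}z_i/z_j}{1-z_i/z_j}.
\end{equation}

\subsection{The series attached to a Whittaker function}
Consider genuine functions $H$ on $GL_r^{(n)}$ with $H(vgk)=\psi(v)H(g)$ for $v\in V_r$ and $k\in K_r$. Such a function is determined by the values $H(p^\lambda)$, which vanish unless $\lambda$ is dominant. We call $\{\lambda: H(p^\lambda)\ne0\}$ its support. Let $\WW_r$ be the space of those $H$ whose support has finitely many elements of each degree. Let $E_r\in\WW_r$ be the function with support $\{0\}$ and $E_r(1)=1$. For $H\in\WW_r$ and $t$ in the cover of $T_r$, define
\begin{equation}\label{hat}
\widehat{H}(t)=\delta^{1/2}(t)\int\limits_{V_r^-}H(vt)dv=\delta^{-1/2}(t)\int\limits_{V_r^-}H(tv)dv.
\end{equation}
We also write $\widehat{H}$ for the formal series $\sum_\lambda \widehat{H}(p^\lambda)x^\lambda$ in $x_1,\ldots,x_r$.

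\begin{proposition}\label{lead}
The integrands in \eqref{hat} have compact support. If $\kappa$ is lexicographically largest among the elements of a given degree in the support of $H$, then $x^\kappa$ occurs in $\widehat{H}$. In particular, $\widehat{H}$ determines $H$.
\end{proposition}
\begin{proof}
Suppose that $v\in V_r^-$ and $p^\lambda v\in \Omega V_rp^\kappa K_r$, so that $\deg\lambda=\deg\kappa$. The largest absolute value of a maximal minor of the rows $i,\ldots,r$ of a matrix is invariant under $V_r$ on the left and $K_r$ on the right. For $p^\lambda v$ these minors include $p^{\lambda_i+\cdots+\lambda_r}v_{i,j}$ for all $j\le i$. Therefore
\begin{equation}\label{minor}
|v_{i,j}|\le q^{(\kappa_1+\cdots+\kappa_{i-1})-(\lambda_1+\cdots+\lambda_{i-1})}\qquad (j\le i).
\end{equation}
This gives the compact support. Taking $j=i$ shows that $\kappa\ge\lambda$ lexicographically, and if $\kappa=\lambda$ then $v$ is integral. For the largest $\kappa$ we thus get $\widehat{H}(p^\kappa)=\delta^{-1/2}(p^\kappa)H(p^\kappa)$.
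\end{proof}

A compactly supported, anti-genuine, bi-$K_r$ invariant function $h$ acts on $\WW_r$ by $(hH)(g)=\int_{GL_r}H(gg')h(g')dg'$. Its Satake transform $\widehat{h}$ is given by formula \eqref{hat}. The Satake isomorphism (\cite{M1}, \cite{L}) says that $h\mapsto\widehat{h}$ is a bijection onto the compactly supported anti-genuine functions on the cover of $T_r$ which are bi-invariant under $T_r\cap K_r$ and invariant under the Weyl group. So for every symmetric polynomial $Q=\sum_\nu\gamma_\nu x^{n\nu}$ in $x_1^n,\ldots,x_r^n$ there is an $h_Q$ whose transform equals $\gamma_\nu$ at $p^{-n\nu}$ and vanishes outside the cosets $\Omega p^{-n\nu}(T_r\cap K_r)$. The Iwasawa decomposition gives $\widehat{hH}(t)=\int_{T_r}\widehat{H}(tt')\widehat{h}(t')dt'$, and hence
\begin{equation}\label{sat1}
\widehat{h_QH}=Q\,\widehat{H}.
\end{equation}
The adjoint $h_Q^*(g)=\overline{h_Q(g^{-1})}$ has transform $\overline{\widehat{h_Q}(t^{-1})}$. It therefore acts on the unramified vector of $\pi^{(n)}\otimes|\cdot|^s$ by the scalar
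\begin{equation}\label{sat2}
\sum_\nu\overline{\gamma}_\nu\prod_{i=1}^r\bigl(\chi_i^n(p)q^{-ns}\bigr)^{\nu_i}.
\end{equation}

Finally, put $W_N(g)=W(g)$ if the last row of $g$ is integral, and $W_N(g)=0$ otherwise. For $r<N$ put $W_r(g)=|g|^{-(N-r)/2}W(\diag(g,I_{N-r}))$. For every $r\le N$, the support of $W_r$ consists of dominant weights with $\lambda_r\ge0$, so $W_r\in\WW_r$. The polynomials we need are
$$Q_r=\prod_{i=1}^r\prod_{j=1}^m(1-y_jx_i^n).$$

\section{First Estimate: An Upper Bound}\label{upper}
In this Section we bound the degree of $Q_N\widehat{W}_N$ in $x_N$. Write
$$P(X)=\prod_{j=1}^m(X-y_j)=\sum_{k=0}^m\beta_kX^k,$$
and for a row vector $b\in F^{N-1}$ let
$$u(b)=\begin{pmatrix}1&b\\&I_{N-1}\end{pmatrix},\qquad u^-(b)=\begin{pmatrix}I_{N-1}&\\b&1\end{pmatrix}.$$
The following recurrence is all that we use about Suzuki's representation.

\begin{proposition}\label{rec}
For all $g\in GL_N^{(n)}$,
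\begin{equation}\label{rec1}
\sum_{k=0}^m\beta_k\,\delta^{1/2}(a_N^k)\int\limits_{\OO^{N-1}}W(g\,u^-(b)a_N^k)db=0.
\end{equation}
\end{proposition}
\begin{proof}
A permutation matrix conjugates $u(b)$ to $u^-(b)$ and $a_1$ to $a_N$, and $\delta(a_N)=\delta(a_1)^{-1}$. So it suffices to show that, for $z$ as in \eqref{z}, the vector
$$f=\sum_{k=0}^m\beta_k\,\delta^{-1/2}(a_1^k)\int\limits_{\OO^{N-1}}u(b)a_1^k\cdot f_z\,db$$
of $\Pi(z)$ is zero. Each value of $f$ is a Laurent polynomial in $y_1,\ldots,y_m$, so we may assume that the $z_i$ are distinct.

Let $w$ be a permutation and put $i=w^{-1}(1)$. By \eqref{GK},
$$M_wf(1)=c_w(z)P(z_i).$$
If $i\le m$, then $P(z_i)=0$. If $i>m$, then $w(i-m)>w(i)$ and $z_{i-m}/z_i=q$, so $c_w(z)=0$. Thus $M_wf(1)=0$ for every $w$.

To conclude we follow \cite{Ca}. Let $J\subset K_N$ be the upper triangular Iwahori subgroup. The vector $a_1^k\cdot f_z$ is fixed by the elements of $K_N$ with first row $(*,0,\ldots,0)$. By the Iwahori factorization, its average over $u(\OO^{N-1})$ is its average over $J$. Hence $f$ is fixed by $J$. Now $GL_N$ is the disjoint union of the cells $V_NT_NwJ$, and $f(tw)\ne0$ forces $t$ to commute with $T_N\cap K_N$, that is $t\in A$. So $f$ vanishes on the cell of $w$ as soon as $f(w)=0$.

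Suppose that $f\ne0$, and choose $w$ of minimal length with $f(w^{-1})\ne0$. For $v\in V_N\cap wV_N^-w^{-1}$, the element $w^{-1}v$ lies in $w^{-1}J$ if $v$ is integral, and in the cell of a shorter permutation otherwise. Hence $M_wf(1)=f(w^{-1})$. (This holds where the integral converges, and then by continuation in $z$ with the values at the permutation matrices held fixed.) We have reached a contradiction.
\end{proof}

\begin{proposition}\label{up}
In every monomial of $Q_N\widehat{W}_N$ the exponent of $x_N$ is less than $N$.
\end{proposition}
\begin{proof}
Let $\lambda\in\mathbb{Z}^N$ satisfy $\lambda_N\ge0$, and take $g=vp^\lambda$ with $v\in V_N^-$. If $(\xi,p^{\lambda_N})$ is the last row of $g$, then that of $gu^-(b)a_N^k$ is $(\xi+p^{\lambda_N}b,\ p^{\lambda_N+nk})$. For $b\in\OO^{N-1}$ and $k\ge0$, this row is integral exactly when $\xi$ is. So for such $g$, identity \eqref{rec1} remains true with $W_N$ in place of $W$. Integrate it over $v$. A change of variables absorbs $u^-(b)$, and we obtain
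$$\sum_{k=0}^m\beta_k\widehat{W}_N(p^{\lambda+nke_N})=0.$$
Since $nm=N$, the left side is the coefficient of $x^{\lambda+Ne_N}$ in $\prod_j(1-y_jx_N^n)\cdot\widehat{W}_N$. The remaining factors of $Q_N$ do not involve $x_N$.
\end{proof}

\section{Second Estimate: A Lower Bound}\label{lower}
In this Section we show that the degree goes up by at least one from each variable to the next. This is true for every element of $\WW_r$.

\begin{proposition}\label{low}
Let $H\in\WW_r$ and $1\le j<r$. If $x^\lambda$ occurs in $\widehat{H}$, then so does some $x^\nu$ with $\deg\nu=\deg\lambda$ and $\nu_{j+1}\ge\lambda_j+1$.
\end{proposition}
\begin{proof}
Put $\alpha=e_j-e_{j+1}$, and let $u_{\pm\alpha}$ be the corresponding root subgroups. Let $U$ be the subgroup of $V_r^-$ defined by $v_{j+1,j}=0$, and set $\Phi(g)=\int_UH(ug)du$. This function is right $K_r$ invariant. Since $u_\alpha(b)$ normalizes $U$, we have $\Phi(u_\alpha(b)g)=\psi(b)\Phi(g)$. In particular $\Phi(p^\kappa)=0$ when $\kappa_j<\kappa_{j+1}$. For any weight $\kappa$, the coefficient $\widehat{H}(p^\kappa)$ is a positive multiple of
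$$R(\kappa)=\int\limits_F\Phi(p^\kappa u_{-\alpha}(b))db.$$

Let $k\ge1$ and put $e=\kappa_j-\kappa_{j+1}+k$. The Iwasawa decomposition in $GL_2$ gives $p^\kappa u_{-\alpha}(p^{-k})\in\zeta_k\, u_\alpha(p^e)p^{\kappa+k\alpha}K_r$ for some $\zeta_k\in\Omega$. Conjugate this by the diagonal element of $K_r$ with a unit $\epsilon$ in position $j$ and ones elsewhere. We get
$$p^\kappa u_{-\alpha}(\epsilon^{-1}p^{-k})\in\zeta_k\eta_k(\epsilon)\,u_\alpha(\epsilon p^e)p^{\kappa+k\alpha}K_r,$$
where $\eta_k:\OO^*\to\Omega$ is a character, namely a quotient of two commutators in the cover of $T_r$. It is trivial on $1+p\OO$ because $|n|_F=1$. Splitting $R(\kappa)$ according to $|b|$, we find
\begin{equation}\label{shell}
R(\kappa)=\Phi(p^\kappa)+\sum_{k\ge1}\zeta_kq^k\,\Phi(p^{\kappa+k\alpha})\int\limits_{\OO^*}\eta_k(\epsilon)\psi(\epsilon p^{\kappa_j-\kappa_{j+1}+k})d\epsilon.
\end{equation}
The last integral is zero if the exponent of $p$ is less than $-1$. If the exponent is $-1$, it is a Gauss sum over the residue field and is nonzero, whatever $\eta_k$ may be.

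Since $R(\lambda)\ne0$, formula \eqref{shell} shows that $\Phi(p^{\lambda+k\alpha})\ne0$ for some $k\ge0$. By \eqref{minor} these $k$ are bounded. Let $\kappa=\lambda+k\alpha$ for the largest one, so that $\kappa_j\ge\lambda_j$ and $\kappa_j\ge\kappa_{j+1}$. Put
$$l=\kappa_j-\kappa_{j+1}+1\ge1,\qquad \nu=\kappa-l\alpha.$$
Then $\nu_{j+1}=\kappa_j+1$ and $\nu_j-\nu_{j+1}=-l-1$. Apply \eqref{shell} to $\nu$. The first term vanishes because $\nu_j<\nu_{j+1}$. The terms with $k<l$ vanish because the exponent $k-l-1$ is less than $-1$, and those with $k>l$ vanish by the choice of $\kappa$. The term with $k=l$ is a nonzero multiple of $\Phi(p^\kappa)$. Hence $R(\nu)\ne0$.
\end{proof}

\section{Computation of Integral $I$}\label{comp}
We now compare the two estimates.

\begin{proposition}\label{key}
For $1\le r\le N$ we have $h_{Q_r}W_r=E_r$.
\end{proposition}
\begin{proof}
First let $r=N$, and put $H=h_{Q_N}W_N-E_N$. The function $W_N-E_N$ is supported in positive degrees, and $Q_N$ has constant term one. So by \eqref{sat1}, the series $\widehat{H}=Q_N\widehat{W}_N-\widehat{E}_N$ is the part of $Q_N\widehat{W}_N$ of positive total degree. Suppose that $H\ne0$. By Proposition \ref{lead}, some $x^\kappa$ with $\kappa$ dominant occurs in $\widehat{H}$. As $\deg\kappa>0$, we have $\kappa_1\ge1$. Applying Proposition \ref{low} for $j=1,\ldots,N-1$ yields a monomial of $\widehat{H}$ in which $x_N$ has exponent at least $N$. This contradicts Proposition \ref{up}. Hence $H=0$, and $Q_N\widehat{W}_N=\widehat{E}_N$.

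Next we descend from $r$ to $r-1$. Let $H$ be $W_r$ or $E_r$. It vanishes unless the last row of its argument is integral. So in the second integral of \eqref{hat}, taken at $t=p^\lambda$, we must have $\lambda_r\ge0$. If $\lambda_r=0$, then the last row of $v$ is integral and can be absorbed in $K_r$. Since $\delta(\diag(t',1))=\delta(t')|t'|$ for $t'\in T_{r-1}$, it follows that setting $x_r=0$ in $\widehat{H}$ gives the series of $|g|^{-1/2}H(\diag(g,1))$. That function is $W_{r-1}$ or $E_{r-1}$, respectively. Setting $x_r=0$ also turns $Q_r$ into $Q_{r-1}$. Thus $Q_r\widehat{W}_r=\widehat{E}_r$ for every $r\le N$, and the claim follows from \eqref{sat1} and Proposition \ref{lead}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\langle H_1,H_2\rangle=\int_{V_r\backslash GL_r}H_1\overline{H}_2\,dg$ and $W_s(g)=W_{\pi^{(n)}}(g)|g|^s$, where $s$ is the complex variable. Then $I=\langle W_s,W_r\rangle$. This converges absolutely for $\mathrm{Re}(s)$ large, since $W_r$ is supported on weights with nonnegative entries and Whittaker functions grow at most exponentially in $\lambda$. By Proposition \ref{key} and \eqref{sat2},
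$$1=\langle W_s,E_r\rangle=\langle W_s,h_{Q_r}W_r\rangle=\langle h_{Q_r}^*W_s,W_r\rangle=\prod_{i=1}^r\prod_{j=1}^m\bigl(1-\chi_i^n(p)\overline{y}_jq^{-ns}\bigr)\cdot I.$$
The third equality may be checked on each power of $q^{-s}$, where all the integrals have compact support. Since $\overline{y}_j=q^{(n-1)/2}\overline{\mu_j^n(p)}$, the product is the reciprocal of $L(\pi^{(n)}\times\tau^{(n)},ns-(n-1)/2)$.
\end{proof}

The last computation applies without change when $r=nm$, provided that the integral \eqref{int} is restricted to those $g$ whose last row is integral.

\begin{thebibliography}{B-B-B-G}

\bibitem[B-B-B-G]{B-B-B-G} B. Brubaker, V. Buciumas, D. Bump and H. Gustafsson, \emph{Vertex operators, solvable lattice models and metaplectic Whittaker functions}, arXiv:1806.07776.

\bibitem[Bu]{Bu} V. Buciumas, \emph{Quantum and $\imath$quantum dualities for metaplectic Gelfand--Graev spaces}, arXiv:2612.16767.

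\bibitem[B-F]{B-F} D. Bump and S. Friedberg, \emph{Metaplectic generating functions and Shimura integrals}, Proc. Sympos. Pure Math. 66, Part 2 (1999), 1--17.

\bibitem[B-H]{B-H} D. Bump and J. Hoffstein, \emph{On Shimura's correspondence}, Duke Math. J. 55 (1987), 661--691.

\bibitem[C1]{C1} Y. Cai, \emph{Fourier coefficients for theta representations on covers of general linear groups}, Trans. Amer. Math. Soc. 371 (2019).

\bibitem[C2]{C2} Y. Cai, \emph{Unramified Whittaker functions for certain Brylinski--Deligne covering groups}, arXiv:1904.12594.

\bibitem[Ca]{Ca} W. Casselman, \emph{The unramified principal series of $\mathfrak{p}$-adic groups I. The spherical function}, Compositio Math. 40 (1980), 387--406.

\bibitem[C-O]{C-O} G. Chinta and O. Offen, \emph{A metaplectic Casselman--Shalika formula for $GL_r$}, Amer. J. Math. 135 (2013), 403--441.

\bibitem[Ga]{Ga} F. Gao, \emph{Generalized Bump--Hoffstein conjecture for coverings of the general linear groups}, arXiv:1612.04879.

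\bibitem[G1]{G1} D. Ginzburg, \emph{Generating functions on covering groups}, arXiv:1603.05784.

\bibitem[G2]{G2} D. Ginzburg, \emph{Tensor product $L$-functions on metaplectic covering groups of $GL_r$}, arXiv:1908.07720.

\bibitem[J-PS-S]{J-PS-S} H. Jacquet, I. Piatetski-Shapiro and J. Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. 105 (1983), 367--464.

\bibitem[K1]{K1} E. Kaplan, \emph{Doubling constructions and tensor product $L$-functions: coverings of the symplectic group}, arXiv:1902.00880.

\bibitem[K2]{K2} E. Kaplan, \emph{Rankin--Selberg integrals and $L$-functions for covering groups of general linear groups}, Int. Math. Res. Not. (2023).

\bibitem[K-M-S]{K-M-S} M. Kashiwara, T. Miwa and E. Stern, \emph{Decomposition of $q$-deformed Fock spaces}, Selecta Math. (N.S.) 1 (1995), 787--805.

\bibitem[K-P]{K-P} D. Kazhdan and S. J. Patterson, \emph{Metaplectic forms}, Publ. Math. IH\'ES 59 (1984), 35--142.

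\bibitem[L]{L} W.-W. Li, \emph{La formule des traces pour les rev\^etements de groupes r\'eductifs connexes I}, J. Reine Angew. Math. 686 (2014), 37--109.

\bibitem[M1]{M1} P. J. McNamara, \emph{Principal series representations of metaplectic groups over local fields}, Progr. Math. 300 (2012); arXiv:0911.2274.

\bibitem[M2]{M2} P. J. McNamara, \emph{Metaplectic Whittaker functions and crystal bases}, Duke Math. J. 156 (2011), 1--31.

\bibitem[PS-R]{PS-R} I. Piatetski-Shapiro and S. Rallis, \emph{A new way to get Euler products}, J. Reine Angew. Math. 392 (1988), 110--124.

\bibitem[S]{S} T. Suzuki, \emph{Distinguished representations of metaplectic groups}, Amer. J. Math. 120 (1998), 723--755.

\end{thebibliography}

\end{document}
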